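\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ubu}{\underline{\mathbf{u}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mc}{\mathsf{c}}
\newcommand{\md}{\mathsf{d}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Transonic Characteristic Discontinuities with a Moving Subsonic Stream]
{Global Stability of Transonic Characteristic Discontinuities between a
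Supersonic Stream with Shocks and a Moving Subsonic Stream}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two steady potential flows, one supersonic and one subsonic, leave the trailing
edge of a plate and are separated by a characteristic discontinuity (vortex
sheet). We prove that this pattern persists globally under small $BV$
perturbations of the supersonic stream that vanish at the edge and at infinity,
provided that the Mach numbers satisfy $M_+^2>1+\frac{\gamma+1}{2}M_-^2$. The
subsonic gas is in motion, and any number of shocks may strike the sheet. Each
incident shock, however weak, produces a stagnation point. Hence the solution is
not uniformly close to the background, and the pressure on the sheet admits no
$BV$ estimate. The condition on the Mach numbers is necessary for a shock to
reach the sheet. The proof couples a quasiconformal representation of the
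subsonic flow with a front tracking scheme for boundary data that are large in
amplitude and small in $H^{1/2}$.
\end{abstract}

\maketitle

\section{Introduction and Main Theorems}

This paper is concerned with transonic characteristic discontinuities for which
the subsonic gas moves and the supersonic gas carries shocks. Each of the two
streams is a steady potential flow of a polytropic gas:
\begin{equation}\label{pot}
\p_x(\rho u)+\p_y(\rho v)=0,\qquad \p_xv-\p_yu=0 .
\end{equation}
Here $\bu=(u,v)=q(\cos\theta,\sin\theta)$ is the velocity. The pressure $p$ and
the density $\rho$ are determined by the speed $q$ through
\[
p=k_\pm\rho^\gamma,\qquad \frac{q^2}{2}+\frac{\gamma p}{(\gamma-1)\rho}=B_\pm,
\qquad\gamma>1,
\]
where the constants of the upper ($+$) and lower ($-$) streams may differ. The
Mach number is $M=q\sqrt{\rho/(\gamma p)}$. System \eqref{pot} is hyperbolic
where $M>1$ and elliptic where $M<1$.

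The physical setting is the following. A plate occupies the negative $x$-axis.
Two uniform streams with velocities $\ubu^\pm=(\underline q^\pm,0)$, a common
pressure $\underline p$, and Mach numbers
\[
0<M_-<1<M_+
\]
flow above and below it. Behind the trailing edge $O$ they are separated by a
straight vortex sheet. We ask whether this pattern survives a small $BV$
perturbation of the supersonic stream.

For a lower gas at rest, Chen--Kukreja--Yuan \cite{CKY1,CKY2} gave an
affirmative answer for the full Euler equations. Strong shocks and strong
rarefaction waves were added by Kukreja--Yuan--Zhao \cite{KYZ} and Ding--Yuan
\cite{DY}. In these works the subsonic state never changes, so the problem is
hyperbolic, with constant pressure on the free boundary. The study of $BV$ vortex
sheets in flows of mixed type is proposed in \cite{CKY1} as a further goal. For a
moving subsonic gas, the closest result is due to Huang--Kuang--Wang--Xiang
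\cite{HKWX}. They constructed piecewise smooth, shock-free solutions of the full
Euler equations in a nozzle of finite length. They explain that the length is
taken finite because singularities form in the supersonic flow and then give
rough data to the elliptic problem. For sheets between two supersonic streams see
\cite{CZZ}, and for two subsonic streams see \cite{Bae,CHWX}.

The difficulty is already visible in the linear theory, which goes back to
Howarth \cite{Ho} and Tsien--Finston \cite{TF}. The reflection operator contains
a Hilbert transform, so an incident jump returns with a logarithmic singularity.
That a shock cannot meet such a sheet in a regular way is also known in gas
dynamics (cf.\ \cite[\S110]{LL}). To our knowledge, no existence theorem has been
available in which even one shock strikes a sheet bounding a moving subsonic
stream.

We now formulate the problem. The sheet is $\Gamma=\{x>0,\ y=g(x)\}$, where $g$
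is Lipschitz and $g=0$ for $x\le0$. Set $\Omega^+=\{x>0,\ y>g(x)\}$ and
$\Omega^-=\{y<g(x)\}$. We seek a solution of \eqref{pot} in $\Omega^\pm$ with
\begin{equation}\label{prob}
\begin{cases}
\bu=\bu_0(y)&\text{on }\{x=0,\ y>0\},\\
p^+=p^-,\quad v^\pm=g'u^\pm&\text{on }\Gamma,\\
v=0&\text{on the lower side of the plate},\\
\bu\to\ubu^-&\text{along each ray from $O$ into }\{y<0\}.
\end{cases}
\end{equation}

\begin{definition}\label{def}
A pair $(g,\bu)$ is a \emph{weak entropy solution} of problem \eqref{prob} if the
following hold.
\begin{itemize}
\item[$\diamondsuit$] In $\Omega^+$, $\bu$ is a supersonic weak solution of
\eqref{pot}, locally of bounded variation, with $u>0$. The pressure increases
across its shocks in the direction of the flow.
\item[$\diamondsuit$] In $\Omega^-$, $\bu$ is a smooth subsonic solution, and
$\nabla\bu$ is square integrable on bounded subsets of $\Omega^-$.
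\item[$\diamondsuit$] The conditions \eqref{prob} hold, the first three in the
sense of strong traces.
\end{itemize}
\end{definition}

Let $p_*$ be the sonic pressure of the upper stream and $p_s$ the stagnation
pressure of the lower one:
\[
\frac{p_*}{\underline p}=\Big(\frac{2+(\gamma-1)M_+^2}{\gamma+1}\Big)^{\frac{\gamma}{\gamma-1}},
\qquad
\frac{p_s}{\underline p}=\Big(1+\frac{\gamma-1}{2}M_-^2\Big)^{\frac{\gamma}{\gamma-1}} .
\]
Our hypothesis is $p_s<p_*$, that is,
\begin{equation}\label{cond}
M_+^2>1+\frac{\gamma+1}{2}\,M_-^2 .
\end{equation}
It holds for every subsonic $M_-$ when $M_+^2\ge\frac{\gamma+3}2$. The Riemann
invariants of the upper stream are
\begin{equation}\label{RI}
r=P-\theta,\qquad s=P+\theta,\qquad
P(p)=\int_{\underline p}^p\frac{\sqrt{M^2-1}}{\rho q^2}\,\dd p .
\end{equation}
The invariant $r$ is carried toward the sheet, and an incident shock appears on
$\Gamma$ as an upward jump of $r$. Under \eqref{cond} we put $\Theta=P(p_s)$.
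Since $\dd P\le\frac1{2\gamma}\dd\log p$, we have $0<\Theta\le M_-^2/4$. For
functions on $(0,\infty)$ we use the dilation invariant norm
\[
\|f\|=\mathrm{T.V.}(f)+\int_0^\infty|f(t)|\,\frac{\dd t}{t}.
\]

\begin{theorem}\label{thm1}
Assume \eqref{cond}. There are constants $\eps_0,C>0$, depending only on
$\gamma$ and the background streams, such that problem \eqref{prob} has a weak
entropy solution whenever $\|\bu_0-\ubu^+\|\le\eps\le\eps_0$. It has the
following properties.
\begin{itemize}
\item[(i)] In $\Omega^+$ the flow takes values in a fixed compact set of
supersonic states, and $|r|\le C\eps$. The trace of $r$ on $\Gamma$ has total
variation at most $C\eps$.
\item[(ii)] In $\Omega^-$, $0<q\le\underline q^-+C\eps|\log\eps|$.
\item[(iii)] With $B_R$ the disc of radius $R$ about $O$,
\[
\int_0^\infty|g'|^2\frac{\dd x}{x}+\int_{\Omega^-}|\nabla\bu|^2
+\sup_{R>0}\frac1{R^2}\sum_\pm\int_{\Omega^\pm\cap B_R}|\bu-\ubu^\pm|^2\le C\eps .
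\]
\end{itemize}
\end{theorem}

The next theorem shows that (iii) cannot be replaced by an estimate in $L^\infty$
or $BV$, and explains in what sense \eqref{cond} is sharp.

\begin{theorem}\label{thm2}
{\rm(i)} Consider the solution constructed in Theorem {\rm\ref{thm1}}. At each
point of $\Gamma$ where $r$ jumps upward, the subsonic speed tends to $0$ and the
pressure tends to $p_s$. The sheet has a concave corner there, and both of its
tangents have inclination $\Theta+O(\eps)$.

{\rm(ii)} For every $\eps\le\eps_0$ and every $N$, there are data with
$\|\bu_0-\ubu^+\|\le\eps$ for which this solution has at least $N$ such points
and the pressure on $\Gamma$ has variation at least $N$.

{\rm(iii)} Suppose that \eqref{cond} fails. If a weak entropy solution takes
values in a compact set of supersonic states in $\Omega^+$, then the trace of $r$
on $\Gamma$ has no jump.
\end{theorem}

\begin{remark}
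Unlike \cite{CKY1,HKWX}, we work with potential flow. For the full Euler
equations, entropy waves created near the sheet would reflect outgoing waves of
uncontrolled variation, and our estimates do not cover this. We do not prove
uniqueness.
\end{remark}

The proof has three parts. First, the invariant $r$ extends to the subsonic
region as the imaginary part of a quasiregular map. This gives a potential
formula for the subsonic speed. It also bounds the square of the $H^{1/2}$ norm
of the pressure on the sheet by the variation of $r$. Second, we solve the
supersonic problem for a boundary pressure that is small only in $H^{1/2}$. The
theories for small oscillation \cite{GL} and small $p$-variation \cite{Gl} do not
apply to such data. We show that the outgoing shocks are nevertheless weak, and
that the incoming waves they create are of higher order. Third, we keep the lower
flow subsonic. Only incoming rarefactions accelerate it. These have spread out by
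the time they reach the sheet, except for those created near it, and the latter
are dominated at every scale by the incident shocks.

Several tools are borrowed. The cubic interaction estimates and the spreading of
rarefaction waves come from Glimm--Lax \cite{GL} (see also
\cite[Ch.~XII]{Da} and \cite[Ch.~10]{Br}). The weight in \S3.4 is of the kind used
in \cite{BLY,CKV}. Quasiconformal maps were applied to subsonic flow by Bers
\cite{Be}.

In Section 2 we collect the interaction estimates and state the result on the
supersonic problem. Section 3 contains the front tracking estimates, and Section
4 treats the subsonic flow. In Section 5 we pass to the limit and prove Theorem
\ref{thm1}. Theorem \ref{thm2} is proved in Section 6. Throughout, $C$ and $c$
are positive constants depending only on $\gamma$ and the background, and $\eps$
is small. We assume \eqref{cond} except in the proof of Theorem \ref{thm2}(iii).

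\section{Riemann Problems and Interaction Estimates}

\subsection{The Supersonic Flow in Potential--Stream Coordinates}
Let $\phi$ and $\psi$ be the potential and the stream function, both vanishing at
$O$. Then
\begin{equation}\label{dz}
\dd(x+iy)=e^{i\theta}\Big(\frac{\dd\phi}{q}+\frac{i\,\dd\psi}{\rho q}\Big).
\end{equation}
The condition that this form be closed is a $2\times2$ system of conservation
laws. It is equivalent to \eqref{pot} for bounded weak solutions when the change
of coordinates is bi-Lipschitz (cf.\ \cite{Wa}). Its Riemann invariants are
\eqref{RI}. Its characteristic speeds are
$\dd\psi/\dd\phi=\pm\rho/\sqrt{M^2-1}$, and their modulus increases strictly
with $p$.

Let $\Pi(\tau)$ be the value of $P$ at the pressure that the \emph{lower} gas has
at the speed $\underline q^-e^\tau$. Fix $\tau_0>0$ so small that
$\underline q^-e^{\tau_0}$ is subsonic and $\Pi(\tau_0)\ge-\frac14$. On
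$(-\infty,\tau_0]$ we have
\[
\Pi(0)=0,\qquad \Pi(-\infty)=\Theta,\qquad 0<-\Pi'(\tau)\le Ce^{2\tau}.
\]
Set $\II=[\Pi(\tau_0),\Theta]$ and
$\cK=\{U=(r,s):|r|\le r_0,\ \mathrm{dist}(s,2\II)\le r_0\}$. Here $r_0$ is so
small that the states in $\cK$ are supersonic with $|\theta|\le\frac13$, and
$[-r_0,r_0]\subset\II\cap(-\infty,\Theta)$.

As ``time'' we use $t=\phi-c_0\psi$, with $c_0>0$ small and fixed. We regard $t$
as the horizontal coordinate and $\psi$ as the height. On $\cK$ the speeds
$\dd\psi/\dd t$ satisfy
\begin{equation}\label{gnl}
\lambda_1\le-c,\qquad\lambda_2\ge c,\qquad\p_r\lambda_1\le-c,\qquad\p_s\lambda_2\ge c .
\end{equation}
The thin wedge between the $y$-axis and the space-like curve $\{t=0\}$ is filled
by the standard small $BV$ solution \cite{Br} of \eqref{pot} with data $\bu_0$.
Its trace $U_0(\psi)$ on $\{t=0\}$ is controlled, on each dyadic interval, by the
data at comparable heights. Hence $\|U_0\|\le C\eps$. It remains to construct the
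flow in the quadrant $\{t>0,\ \psi>0\}$.

\subsection{Wave Curves and Interactions}
We measure the strength of a wave by the jump of its own invariant, from the
state $U=(r,s)$ ahead of it to the state behind it. Shocks then have positive
strength and rarefactions negative strength. The states behind a 1-wave $\alpha$
and a 2-wave $\beta$ are
\[
(r+\alpha,\ s+\varphi_1(\alpha;U)),\qquad (r+\varphi_2(\beta;U),\ s+\beta).
\]
Here $\varphi_i(a;U)$ is $a_+^3$ times a smooth function, and $a_+=\max\{a,0\}$.
The speed of a shock of strength $a$ is the mean of the characteristic speeds on
its two sides, up to $O(a^2)$. See \cite{Br,Da} for these facts. Riemann problems
with small jumps are uniquely solvable near $\cK$, both in the interior and at
$\psi=0$ with the boundary condition $P=\frac12(r+s)=b$. Write
$\Delta(a,a')=|aa'|(|a|+|a'|)$.

\begin{lemma}\label{inter}
For weak waves the following hold.
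\begin{itemize}
\item[(i)] If a 1-wave $\alpha$ and a 2-wave $\beta$ cross and emerge as
$\alpha',\beta'$, then $|\alpha'-\alpha|\le C|\alpha|\beta_+^3$ and
$|\beta'-\beta|\le C|\beta|\alpha_+^3$.
\item[(ii)] If two 2-waves $\beta,\beta'$ produce a 1-wave $\alpha$ and a 2-wave
$\beta''$, then $|\alpha|\le C\Delta(\beta,\beta')$ and
$|\beta''-\beta-\beta'|\le C\alpha_+^3$. The same holds with the families
exchanged.
\item[(iii)] A 1-wave $\alpha$ is reflected at $\psi=0$ as a 2-wave
$\beta=-\alpha+O(|\alpha|^3)$, and the boundary value of $r$ changes by
$\alpha+O(\beta_+^3)$. A jump of $b$ emits a 2-wave $\beta$ of comparable size,
and changes that value by $O(\beta_+^3)$.
\end{itemize}
\end{lemma}

\begin{proof}
Add the jumps of $r$ and of $s$ around the point of interaction. In case (i) this
gives $\alpha'-\alpha=\varphi_2(\beta';U')-\varphi_2(\beta;U)$ with
$|U'-U|\le C|\alpha|$. We insert Glimm's estimate
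$|\beta'-\beta|\le C|\alpha\beta|$, and treat $\beta'-\beta$ symmetrically. In case
(ii), $\beta''=\beta+\beta'+\varphi_1(\alpha)$ and
$\alpha=\varphi_2(\beta'')-\varphi_2(\beta)-\varphi_2(\beta')$, and the second
derivatives of $\varphi_2$ are $O(|\beta|+|\beta'|)$. Case (iii) follows from
$r+s=2b$.
\end{proof}

\subsection{The Problem with Prescribed Boundary Pressure}
Extend functions on $(0,\infty)$ by zero, and set
\[
[b]_I^2=\iint_{I\times I}\frac{|b(t)-b(t')|^2}{|t-t'|^2}\,\dd t\,\dd t',\qquad [b]=[b]_{\mathbb R}.
\]
Thus $\int_0^\infty b^2\,\dd t/t\le[b]^2$. Given $t_0>0$, we write
\[
d_j=2^{-j}t_0,\qquad I_j=[t_0-d_j,t_0+d_j],\qquad
\Sigma_k(\mu)=\sum_{j=1}^k\mu(I_j)
\]
for a measure $\mu$. This sum is a truncated logarithmic potential. The positive
and negative parts of the measure $\dd f$ are denoted by $\dd f^\pm$. We call $b$
\emph{admissible} if it is Lipschitz, has compact support in $(0,\infty)$, takes
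values in $\II$, and satisfies $[b]^2\le\eps^{9/10}$.

\begin{proposition}\label{hyp}
To each admissible $b$ there corresponds an entropy solution $U$ in the quadrant,
with values in $\cK$, initial data $U_0$, and boundary traces $P=b$ and
$r=f=:\mathcal H(b)$. The following hold with constants independent of $b$.
\begin{itemize}
\item[(a)] $|r|\le C\eps$, $\|f\|\le C_0\eps$, and
$\int|r(t,h)-f(t)|\,\dd t\le C\eps h$. For every interval $J\subset[0,\infty)$
and every $\bar b\in\II$,
\begin{equation}\label{layer}
\int_J|P(t,h)-\bar b|^2\,\dd t\le C\int_J|b-\bar b|^2\,\dd t+Ch .
\end{equation}
If $J$ begins at $0$ and $\bar b=0$, the last term may be replaced by $C\eps h$.
\item[(b)] For each $h_0>0$ there is $\ell_0>0$ such that $U(t,\cdot)$ has
variation at most $C\eps^{2/5}$ on every interval of length $\ell_0$ in
$[h_0,\infty)$. There $U$ is locally a trajectory of the standard Riemann
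semigroup.
\item[(c)] If $b_n\to b$ uniformly, with a common Lipschitz constant, then
$\mathcal H(b_n)\to\mathcal H(b)$ in $L^1_{\rm loc}$.
\item[(d)] For all $t_0>0$ and $k\ge1$,
\[
\Sigma_k(\dd f^-)\le C\eps|\log\eps|
+C\eps^{1/10}\Big([b]^2+\sum_{j=1}^k[b]^2_{I_j}+\Sigma_k(|\dd f|)\Big).
\]
\end{itemize}
\end{proposition}

The proof occupies Section 3 and \S\S5.1--5.2.

\section{Construction of Approximate Solutions and Uniform Estimates}

\subsection{Construction of Approximate Solutions}
Fix an admissible $b$ and a small $\delta>0$. We write $C_b$ for constants that
may depend on $b$ but not on $\delta$, and $o(1)$ for quantities that vanish as
$\delta\to0$. Sample $b$ with step $\sqrt\delta$ to obtain a step function
$b^\delta$. Choose step functions $U_0^\delta\to U_0$ in $L^1_{\rm loc}$, with
compact support in $(0,\infty)$ and $\|U_0^\delta\|\le C\eps$.

We use front tracking without nonphysical fronts (cf.\ \cite{BJ}). All Riemann
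problems are solved exactly. A rarefaction wave whose family is absent from the
incoming fronts is divided into the least number of equal fronts of size at most
$\delta$. We call these a \emph{fan}, and their origin its \emph{vertex}. Any
other rarefaction remains a single front. A rarefaction front moves with the mean
of the characteristic speeds on its two sides, so two such fronts of one family
never collide. We perturb the speeds so that only one event occurs at a time. The
perturbations are less than $\delta$ times the squared strengths, and preserve the
Lax inequalities. In this section $U$ is the approximate solution, and $f^\delta$
is the boundary value of $r$.

The letters $\alpha$ and $\beta$ always denote 1-fronts and 2-fronts. We call
$\beta_+^3$ the \emph{cubic mass} of a 2-front. Define two atomic measures on the
interior interaction points by
\[
\begin{array}{ll}
\mc=|\alpha|\beta_+^3&\text{where $\alpha$ crosses $\beta$},\\
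\mc=\Delta(\beta,\beta')&\text{where $\beta$ meets $\beta'$},\\
\mc=\beta_+^3,\quad\mc'=\Delta(\alpha,\alpha')&\text{where $\alpha$ meets $\alpha'$ and produces $\beta$}.
\end{array}
\]
Put $\kappa=\eps^{2/5}$ and $a_0=\delta^{1/10}$. Let $\md$ be the measure
$\beta^3\,\dd t/\psi$ on the 2-shocks of strength $\beta\ge a_0$. Let $\nu_0$ be
the measure $|\dd U_0^\delta|+|U_0^\delta|\,\dd\psi/\psi$ on $\{t=0\}$. Set
\[
\nu=\mc+\mc'+\md+\nu_0 .
\]
We assume that the solution has been constructed up to a time $T$, and that
\begin{equation}\tag{B}
\text{$\mc$ has total mass $\le\eps$, all fronts have size $\le\kappa$, all states lie in $\cK$.}
\end{equation}
All measures are restricted to $\{t\le T\}$. In \S3.5 we improve (B) and so
continue the construction.

\subsection{Bounds of Total Variation}
A \emph{section} for the $i$-th family is a curve no two points of which are
joined by a segment with slope in the range of $\lambda_i$. Horizontal and
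vertical segments are sections for both families. A curve that moves with the
speeds of one family is a section for the other.

A nonnegative quantity carried by the $i$-fronts, such as absolute strength or
cubic mass, can be distributed over weighted paths. Each path follows $i$-fronts
from the place where its weight is created to the place where it is destroyed,
and meets a section at most once. We use two consequences.
\begin{itemize}
\item[(P1)] The amount that crosses a section inside a region is at most the
amount that enters the region or is created in it.
\item[(P2)] Consider a strip of vertical width at most $\ell$ along a curve that
moves with the speeds of one family. The time integral of the strength of the
other family inside the strip is at most $C\ell$ times the largest strength that
crosses a vertical translate of the curve in the strip. This is Fubini's theorem.
\end{itemize}

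A \emph{backward $i$-characteristic} is drawn backward in time with speed
$\lambda_i(U)$. By the Lax inequalities it does not run into an $i$-shock. When it
approaches an $i$-rarefaction front, we let it run alongside that front. If it is
trapped in a fan, it passes through the vertex. Thus its speed is
$\lambda_i(U)+O(\delta)$ by the next lemma, and it crosses $i$-fronts only at the
vertex of a fan. Finitely many such curves can be drawn so that they do not cross
each other: if two meet, we continue them together.

\begin{lemma}\label{first}
Under {\rm(B)} the following hold.
\begin{itemize}
\item[(a)] The total 1-strength and the total cubic mass ever created, including
at $t=0$, are at most $C\eps$. The sum of $|\alpha\alpha'|$ over all interactions
of two 1-fronts is at most $C\eps^2$, and $\mc'$ has mass at most $C\eps^3$.
\item[(b)] Rarefaction fronts have size at most $2\delta$. The total 2-strength
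ever created is at most $C_b$.
\item[(c)] The variation of $r$ on each horizontal or vertical line, including
$\{\psi=0\}$, is at most $C\eps$. Moreover
$|r|+\mathrm{dist}(s,2\II)\le C\eps$.
\item[(d)] Interactions do not accumulate in finite time.
\end{itemize}
\end{lemma}

\begin{proof}
1. By Lemma \ref{inter}, an interior interaction creates at most $C\mc$ of
1-strength and of cubic mass. It changes the sum of the signed 1-strengths by at
most $C\mc$. The boundary creates no 1-waves, and creates cubic mass at most
$C\eps^3+o(1)$. The sum of $|\alpha\alpha'|$ over all pairs of 1-fronts falls by
$|\alpha\alpha'|$ when $\alpha$ meets $\alpha'$, apart from an increase of at most
$C\eps\mc$ at each interaction. This proves (a).

2. By (a) and Lemma \ref{inter}(i), the crossings along any path multiply the
strength by $1+O(\eps)$ in total. A rarefaction that meets a shock of its own
family is weakened. This proves (b). In particular, the 2-shocks born on the
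boundary have strength at most $C_b\sqrt\delta$ and total cubic mass $o(1)$.

3. The jumps of $r$ are bounded by 1-strengths and cubic masses, which gives the
bounds on $r$. Along a backward 2-characteristic, $s$ changes only at 1-shocks and
interior vertices, by $O(\eps^3)$ in total. The curve ends on $\{t=0\}$, or on the
boundary, where $s=2b^\delta-r$. This proves (c).

4. The number of fronts increases only at a jump of $b^\delta$ or when a
rarefaction larger than $\delta$ is created. This happens finitely often, so
before an accumulation time the number of fronts is eventually constant. Number
the fronts upward (cf.\ \cite{AG}). After two neighbors interact, the lower one is
a 1-front and the upper one a 2-front. Take a maximal group of two or more
consecutive fronts in which all neighbors interact infinitely often. These fronts
converge to one point. The top one is eventually a 2-front, so this point is not
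on the boundary. Then the bottom one is eventually a 1-front, and the two move
apart. This is a contradiction.
\end{proof}

\subsection{Spreading of Rarefaction Waves}
A \emph{cell} of size $d\in2^{\mathbb Z}$ is a square
$W=[ld,(l+1)d]\times[d,2d]$ with $l=0,1,\dots$.

\begin{lemma}\label{spread2}
The 2-rarefaction fronts can be divided into \emph{regular} fronts, which are born
on the boundary, and \emph{irregular} fronts, so that the following hold.
\begin{itemize}
\item[(a)] The irregular fronts have total strength at birth at most $C\eps$.
\item[(b)] The regular fronts that meet a set of diameter $\ell\le Cd$ in
$\{\psi\ge d\}$ have total strength at most $C\ell/d+C\delta$.
\item[(c)] The total 2-strength that crosses a section inside a cell is at most
$C$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Consider the fans emitted at the jumps of $b^\delta$. A front keeps its
identity as long as it remains a rarefaction. Two neighbors in a fan bound a
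\emph{channel} until one of them dies. No 2-front enters a channel from outside.
Call a channel \emph{clean} if its closure has $(\mc+\mc')$-measure at most
$c_1\delta$, where $c_1$ is a small constant. At most $C\eps/\delta$ channels are
not clean. Cutting the fans at these channels, we obtain at most
$C\eps/\delta+C_b\delta^{-1/2}$ blocks.

The 2-strength in a clean channel is at most $Cc_1\delta$. So a front that lies
between two clean channels keeps a size of at least $\delta/4$ as long as both
channels exist. Hence the fronts of a block die only from its two ends. Discard
the last two survivors of each block (any two, if more are alive at time $T$).
Call the remaining fronts regular, and all other 2-rarefaction fronts irregular.
Then (a) follows from Lemma \ref{first}(a).

2. While a regular front is alive, its block has at least three living fronts. So
it bounds a clean channel, at least one wall of which has always had size at least
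$\delta/4$. By \eqref{gnl}, the width $\ell(t)$ of this channel satisfies
$\dot\ell\ge c\delta-C\sum|\alpha|$, the sum being over the 1-fronts inside. By
(P2), for $t'\le t$,
\[
\ell(t)\ge\ell(t')+c\delta(t-t')-C\eps\sup_{\le t}\ell .
\]
Therefore $\sup_{\le t}\ell\le2\ell(t)$, and $\ell(t)\ge c\delta\psi$, where
$\psi$ is the height of the front. Any three regular fronts on a vertical line at
heights above $d/2$ thus span a length at least $c\delta d$. This gives (b).

3. By (a) and (b), the rarefaction strength on each side of a cell is bounded. The
signed sum of the 2-strengths there is the increment of $s$, up to $O(\eps^3)$. So
the 2-strength entering the cell is bounded, and (c) follows from (P1) and Lemma
\ref{inter}.
\end{proof}

Where an irregular front meets a 2-shock, place a mass equal to the smaller of
their sizes, and call this measure $\iota$. By Lemma \ref{spread2}(a), $\iota$ has
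total mass at most $C\eps$.

Denote by $\jp{\cdot}$ the value above a front minus the value below it. For
piecewise constant $F,G$ and curves $\xi<\xi'$,
\begin{equation}\label{bal}
\frac{\dd}{\dd t}\int_\xi^{\xi'}F\,\dd\psi
=(G-\dot\xi F)\big|_{\xi}-(G-\dot\xi'F)\big|_{\xi'}
+\sum_{\text{fronts}}\big(\jp G-\dot\psi\jp F\big).
\end{equation}
We call the terms of the last sum \emph{productions}. Given $t_0$, set
$I(d)=[t_0-d,t_0+d]$ and $Q(d)=I(d)\times[0,d]$. The \emph{net rarefaction} on an
arc is minus the sum of the strengths of the 1-fronts that cross it.

\begin{lemma}\label{spread1}
Let $h\ge0$ and $K\ge1$. Consider $N$ disjoint arcs of a section for the first
family in $Q(d)\cap\{\psi\ge h\}$. Their total net rarefaction is at most
\[
CK^{-9/10}+C(\mc+\nu_0)\big(Q(Kd)\cap\{\psi\ge h\}\big)+CN\delta .
\]
\end{lemma}

\begin{proof}
1. We may assume that $K$ is large. The backward 1-characteristics from the ends
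of the arcs bound $N$ disjoint tubes. Let $t_j=t_0-2^jd$ for $1\le j\le k$, where
$2^k$ is a small fixed multiple of $K$. Up to time $t_k$ the tubes stay in
$Q(Kd)\cap\{\psi\ge h\}$. Let $R_i$ be the net rarefaction on the $i$-th arc. On
the vertical cross-sections of its tube at times in $[t_k,t_1]$, the net
rarefaction is at least $R_i-e_i$, where $\sum e_i$ is bounded by $C$ times the
$\mc$-measure of that region. If $t_k\le0$, we follow the tubes to $\{t=0\}$ and
the lemma follows. So assume that $t_k>0$, and consider a tube $\xi<\psi<\xi'$
with $R_i>e_i$.

2. Let $E_0(s)>0$ solve $(E_0\lambda_1(0,s))'=\lambda_2(0,s)E_0'$. For a large
constant $L_0$, set
\[
E=E_0(s)-L_0r^2,\qquad
\Psi=E_0(s)\lambda_1(0,s)-L_0\int_0^r2\zeta\lambda_1(\zeta,s)\,\dd\zeta .
\]
Then $\ell_i(t)=\int_\xi^{\xi'}E\,\dd\psi$ is comparable with the width of the
tube. We apply \eqref{bal} to $(E,\Psi)$.

Since $\Psi_s-\lambda_2E_s=O(\eps)$, the production at a 2-front is
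$O(\kappa|\beta|)$. At a 1-rarefaction it is $O(\delta|\alpha|)$. At a 1-shock it
equals
\[
-L_0\int_r^{r+\alpha}2\zeta\big(\lambda_1(\zeta,s)-\dot\psi\big)\,\dd\zeta+O(\alpha^3)
\ \ge\ (cL_0-C)\alpha^3,
\]
because $\lambda_1$ decreases in $r$ and $\dot\psi$ is its mean up to
$O(\alpha^2)$.

The boundary terms give the increment of $D=E\lambda_1-\Psi$ across the tube, up
to $O(\delta)$. We have $D_r=E\p_r\lambda_1\le-c$. Also $D(0,s)=0$, so
$D_s=O(\eps)$. This increment is therefore at least
$c(R_i-e_i)-C\kappa\sum|\beta|-C\eps\sum\alpha_+^3$, with sums over the fronts
inside the tube. Altogether,
\[
\dot\ell_i\ge c(R_i-e_i)-C\kappa\sum|\beta|-C\delta .
\]

3. During $[t_{j+1},t_j]$ the tube lies at heights comparable to $2^jd$. By (P2)
and Lemma \ref{spread2}(c), the time integral of $\sum|\beta|$ is at most
$C\sup\ell_i$. Hence
\[
\sup_{[t_{j+1},t_j]}\ell_i\le(1+C\kappa)\big(\ell_i(t_j)+C\delta2^jd\big),\qquad
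(R_i-e_i)2^jd\le C\ell_i(t_j)+C\delta2^jd .
\]
Iterate the first inequality, and use the second with $j=k-1$. Since
$\sum_i\ell_i(t_1)\le Cd$, we obtain
$\sum_i(R_i-e_i)_+\le C(1+C\kappa)^k2^{-k}+CN\delta$. This proves the lemma.
\end{proof}

\subsection{Origin of the Outgoing Shocks}
We show that a 2-shock is caused either by an oscillation of $b$ in mean square,
or by interactions that are not too close to the boundary.

Let $F(z)=\cosh(Lz)-1$ and $F_\pm=F\,1_{\{\pm z>0\}}$. Given a level $\bar s$, put
\[
z=s-\bar s,\qquad G_\pm=\int_0^zF_\pm'(\zeta)\lambda_2(r,\bar s+\zeta)\,\dd\zeta .
\]
Both $F_\pm$ and $G_\pm$ are comparable with $z_\pm^2$, where $z_-=(-z)_+$.

\begin{lemma}\label{convex}
Let $L$ be a large fixed constant, and let $\bar s$ be continuous across the
2-fronts. The production of $(F_\pm,G_\pm)$ is nonpositive at 2-shocks and is
$O(\delta|\beta|)$ at 2-rarefactions. Moreover, the integral estimates of
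Proposition {\rm\ref{hyp}(a)} on the line $\{\psi=h\}$ hold with
$b^\delta,f^\delta$ in place of $b,f$.
\end{lemma}

\begin{proof}
1. The assertion for rarefactions is clear. Let a shock raise $z$ from $z_1$ to
$z_2=z_1+\beta$. We integrate by parts, and use \eqref{gnl} and the formula for
the shock speed. The production is at most
\[
-c\int_{z_1}^{z_2}F_\pm''(\zeta)(\zeta-z_1)(z_2-\zeta)\,\dd\zeta
+C\beta^2|\jp{F_\pm}|+C\beta^3\max_{[z_1,z_2]}F_\pm ,
\]
with $c,C$ independent of $L$. If $z_1$ and $z_2$ have the same sign, the first
term dominates, because $F''\ge L|F'|$, $F''\ge L^2F$ and $L\beta\le1$. If
$z_1<0<z_2$, then for $F_+$ the first term is at most $-cL^2z_2^2\beta$, and the
others are $O(L^2z_2^2\beta^2)$. The case of $F_-$ is symmetric.

2. By Lemma \ref{first}(c) and Fubini's theorem,
$\int|r(t,h)-f^\delta(t)|\,\dd t\le C\eps h$. Apply \eqref{bal} on $J\times[0,h]$
to $(F,G_++G_-)$, with $\bar s(t)=2\bar b-f^\delta(t)$. The 1-fronts, the jumps of
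$\bar s$, and the 2-rarefactions contribute $O(\eps h)$. The initial value of the
integral is $O(h)$, and is $O(\eps h)$ if $J$ begins at $0$ and $\bar b=0$. Finally
$z=2(b^\delta-\bar b)$ at $\psi=0$, and $z=2(P-\bar b)+f^\delta-r$ at $\psi=h$.
This gives \eqref{layer}.
\end{proof}

Let $a\in[a_0,\kappa]$ be a power of $2$, and let $W=[ld,(l+1)d]\times[d,2d]$. Set
\[
\cR(a,W)=\{|t-ld|\le a^{-1/3}d,\ \ a^4d\le\psi\le a^{-1/3}d\}.
\]
Call the pair $(a,W)$ \emph{good} if $\nu(\cR(a,W))\le c_*a$, and \emph{bad}
otherwise. The small constant $c_*$ is fixed in the following proof.

\begin{lemma}\label{triangle}
To each good pair corresponds a height $h\in[a^4d,2a^4d]$ with the following
property. Let $X$ be a point in or near $W$ on a 2-shock of strength
$\beta\in[a/2,2a]$. Let $\xi^-<\xi^+$ be backward 2-characteristics from the two
sides of $X$, and let $\cT$ be the region between them in $\{t>0,\ \psi>h\}$. Then
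$\cT$ has vertical width at most $Cad$, and $\xi^-$ reaches the line $\{\psi=h\}$.
The interval $J_X$ that $\cT$ cuts on this line satisfies
\begin{equation}\label{osc}
\int_{J_X}|b-\bar b|^2\,\dd t\ge ca^3d .
\end{equation}
Here $\bar b\in\II$ is arbitrary if $J_X$ does not begin at $t=0$, and $\bar b=0$
if it does.
\end{lemma}

\begin{proof}
Write $\cR=\cR(a,W)$. The constants $C$ below do not depend on $c_*$. The 2-shocks
weaker than $a_0$ carry cubic mass at most $C_ba_0^2\le c_*a$ across any section.
So, by the definition of $\md$, we can choose $h$ such that the cubic mass
crossing $\cR\cap\{\psi=h\}$ is at most $Cc_*a$.

\smallskip
1. \emph{A reference level.} We define a piecewise constant function $\bar s$ in
$\cT$, backward in time. At $X$ it is the mean of the two values of $s$. It is
continuous across 2-fronts. Across a 1-front $\alpha$ it obeys the same rule as
$s$:
\[
\bar s_{\rm above}=\bar s_{\rm below}+\varphi_1(\alpha;r_{\rm below},\bar s_{\rm below}).
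\]
At the time of an interaction, we leave $\bar s$ unchanged above the interaction
point. By Lemma \ref{inter}, it then changes below that point by at most $C$ times
the $(\mc+\mc')$-mass of the point. These changes add up to at most $Cc_*a$.

Across a 1-front, $z=s-\bar s$ is multiplied by $1+O(\alpha_+^3)$. At $X$ we have
$z=\mp\beta/2$ on $\xi^\pm$. It follows that
\begin{equation}\label{sides}
a/8\le\mp z\le2a\qquad\text{on }\xi^\pm .
\end{equation}
In particular the two curves do not meet. Nor can $\xi^-$ reach $\{t=0\}$ at a
height $\ge h$, since $z$ varies there by at most $C\nu_0(\cR)\le Cc_*a$. So
$\xi^-$ reaches the height $h$, after a time at least $cd$.

During this time $\ell=\xi^+-\xi^-$ satisfies
$|\dot\ell|\le Ca+C\sum|\alpha|+C\sum\beta_+^3$, with sums over the fronts inside
$\cT$. By (P2),
\[
\sup\ell\le Cad+C\eps\sup\ell+Cd\,\md(\cR)+C_ba_0^2d .
\]
So $\cT$ has width at most $Cad$.

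\smallskip
2. \emph{Two energy inequalities.} Let $\xi^0$ be a backward Filippov solution of
$\dot\xi^0=\lambda_2(r,\bar s)$ from $X$. By \eqref{sides} it stays between
$\xi^\pm$. It divides $\cT$ into a lower part $\cT^-$ and an upper part $\cT^+$.
The base of $\cT$ consists of a possibly empty segment of $\{t=0\}$, followed by
$J_X\times\{h\}$. We orient it from $\xi^+$ to $\xi^-$. It is divided by $\xi^0$
into a first part $B^+$ and a second part $B^-$. Introduce the weight
\[
\omega(t,\psi)=1+L'\Big(\sum_{\text{1-fronts above }(t,\psi)}|\alpha|+C\,\mc(\{t'>t\})\Big).
\]
For a fixed large $L'$ we have $1\le\omega\le2$, and $\omega$ does not increase at
interactions. Let $\Phi(t)$ be the integral of $\omega F_+$ over the cross-section
of $\cT^-$. We apply \eqref{bal} to $(\omega F_+,\omega G_+)$.

At a 1-front, $G_+-\dot\psi F_+$ is nonnegative and changes by a factor
$1+O(|\alpha|)$, while $\jp\omega=-L'|\alpha|$. So the production is nonpositive.
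By Lemma \ref{convex}, the 2-fronts contribute at most $C_b\delta d$ in total. The
outward flux through $\xi^-$ is
\[
\omega\int_0^zF_+'(\zeta)\big(\dot\xi^--\lambda_2(r,\bar s+\zeta)\big)\,\dd\zeta\ge ca^3,
\]
by \eqref{gnl} and \eqref{sides}. The outward flux through $\xi^0$ is
\[
\omega\int_0^zF_+'(\zeta)\big(\lambda_2(r,\bar s+\zeta)-\dot\xi^0\big)\,\dd\zeta\ge0 .
\]
This remains true when $\xi^0$ slides along a 2-shock of strength $\beta'$. Indeed,
in that case $\dot\xi^0=\lambda_2(r,\bar s)+O(\beta'^3)$, and the formula for the
shock speed gives $z=\pm\beta'/2+O(\beta'^2)$ on its two sides.

Finally, since $|F_+'|\le C\sqrt{F_+}$ and the width is at most $Cad$, a change of
$\bar s$ by $e\le a$ raises $\Phi$ by at most $C\frac ea(\sup\Phi+a^3d)$.
Integration in time now gives
\[
\sup\Phi+ca^3d\le C\int_{B^-}z_+^2+Cc_*(\sup\Phi+a^3d)+C_b\delta d .
\]
The same argument applies to $F_-$ in $\cT^+$. For small $c_*$ we conclude that
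\begin{equation}\label{two}
\int_{B^-}z_+^2\ge ca^3d,\qquad\int_{B^+}z_-^2\ge ca^3d .
\end{equation}

\smallskip
3. \emph{A nearly monotone part of $z$.} Write $z=2(P-\bar b)+\varrho$, where
$\varrho=2\bar b-r-\bar s$. We claim that $\varrho$ increases by at most $Cc_*a$
along any arc of the base.

The segment of $\{t=0\}$, the 2-shocks, and the changes of $\bar s$ at interaction
times contribute at most $Cc_*a$. A 1-front that crosses $J_X\times\{h\}$ changes
$\varrho$ by $-\alpha+O(\alpha_+^3)$. This is negative for the shocks of strength
at least $a$. There are at most $1/a$ of these, so the other 1-fronts lie on at
most $2/a$ arcs, and their cubic terms add up to at most $Ca^2$. Apply Lemma
\ref{spread1} to these arcs, in a box of size $Cad$, with $K=a^{-5/4}$. The
enlarged box lies in $\cR$ above the height $h$. So the net rarefaction is at most
$Ca^{9/8}+Cc_*a+C\delta/a\le Cc_*a$. This proves the claim.

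\smallskip
4. If $\varrho\le0$ at the foot of $\xi^0$, then $z_+\le2|P-\bar b|+Cc_*a$ on
$B^-$. Otherwise $z_-\le2|P-\bar b|+Cc_*a$ on $B^+$. The base has length at most
$Cad$. So in either case \eqref{two} shows that the integral of $|P-\bar b|^2$
over the base is at least $ca^3d$.

If the base contains a segment of $\{t=0\}$, then $|P|\le C\nu_0(\cR)\le Cc_*a$ on
it, and for $\bar b=0$ its contribution is negligible. We now use \eqref{layer},
with $h\le2a^4d$ and $|b^\delta-b|\le C_b\sqrt\delta$, to obtain \eqref{osc}.
\end{proof}

\subsection{The Cubic Interaction Estimate}
An \emph{$a$-point} is a point on a 2-shock of strength in $[a,2a)$. For an
interval $J$ let
\[
H(J)=|J|^{-2}\iint_{J\times J}|b(t)-b(t')|^2\,\dd t\,\dd t' .
\]
Define $n(a,W)=0$ if $W$ contains no $a$-point. Otherwise let $n(a,W)=1/a$ for a
bad pair, and $n(a,W)=a^{-2}\sum_JH(J)$ for a good pair. Here $J$ runs over the
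intervals $[(i-1)\ell,(i+2)\ell]$, with $i\in\mathbb Z$ and $\ell=C_1ad$, that lie
within distance $Cd$ of the projection of $W$. The constant $C_1$ is so large that
$|J_X|\le\ell$.

\begin{lemma}\label{count}
A section for the second family inside $W$ contains at most $Cn(a,W)$ $a$-points.
The regular fronts absorbed at $a$-points of $W$ have total strength at most
$Ca\,n(a,W)$.
\end{lemma}

\begin{proof}
For bad pairs this follows from Lemma \ref{spread2}. Let the pair be good. Any
family of triangles $\cT$ whose intervals $J_X$ have disjoint interiors has at
most $Cn(a,W)$ members. To see this, add \eqref{osc} over the $J_X$ contained in
one $J$, with $\bar b$ the mean of $b$ on $J$. For the one interval that may begin
at $0$, use $\int_0^\ell b^2\le C\ell H([-\ell,2\ell])$.

The triangles from distinct points of a section form such a family. This proves
the first assertion.

For each absorbed regular front, take the triangle with apex on the outgoing shock
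just after the absorption. The front crosses the height $d/2$ inside this
triangle, whose horizontal cross-section there has length at most $Cad$. Choose a
maximal subfamily with disjoint cross-sections. It has at most $Cn(a,W)$ members,
and every absorbed front passes within $Cad$ of one of its cross-sections. Now
apply Lemma \ref{spread2}(b).
\end{proof}

Set $\mathsf N(Q)=\sum_{W\cap Q\ne\emptyset}\sum_aa^3n(a,W)$.

\begin{lemma}\label{cubic}
For every box $Q=Q(d)$,
\begin{align}
(\mc+\md)(Q)&\le C\mathsf N(Q)+C\int_Q\beta^2\,\dd\iota+o(1),\label{c1}\\
\mathsf N(Q)&\le C[b]^3_{I(Cd)}+C\sum\nolimits_a^*a^{1/2}\,\nu\big(Q(3a^{-1/3}d)\big).\label{c2}
\end{align}
Here $\beta$ is the strength of the absorbing shock, and $\sum^*$ runs over those
$a$ for which $\nu(Q(3a^{-1/3}d))>c_*a$. If $Q$ contains an $a$-point, then either
$a\le C[b]_{I(Cd)}$ or $a$ occurs in $\sum^*$.
\end{lemma}

\begin{proof}
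1. Let $\mathsf k$ be the sum of $\Delta$ over the meetings of a 2-shock with a
2-rarefaction in $Q$. Shocks weaker than $a_0$ contribute at most $C_ba_0^2$. For
the other shocks, irregular fronts contribute at most $2\int_Q\beta^2\,\dd\iota$,
and regular fronts at most $C\mathsf N(Q)$, by Lemma \ref{count}.

Let $S$ be the cubic mass that enters $Q\cap\{t\le T\}$ or is created there. It
equals the cubic mass that leaves this set or is destroyed there. The mass that
leaves is at most $C\mathsf N(Q)+C_ba_0^2$, by Lemma \ref{count}. The paths of
1-strength have total weight at most $C\eps$, and each is a section for the second
family. So, by (P1), the crossings in $Q$ have $\mc$-measure at most $C\eps S$.
The mass destroyed is therefore at most $C\mathsf k+C\eps S$. Hence
$S\le C\mathsf N(Q)+C\mathsf k+o(1)$.

When two 2-shocks merge, or two 1-fronts meet, the cubic mass created is at least
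the mass of $\mc$ at that point. So $\mc(Q)\le CS+\mathsf k$. Lemma \ref{count},
applied on horizontal lines, gives $\md(Q)\le C\mathsf N(Q)$. This proves
\eqref{c1}.

2. Fix $a$. The lengths of the intervals $J$ form a geometric sequence, and each
$J$ is used by a bounded number of cells. Hence
\[
\sum_{W\ \rm good}a^2n(a,W)\le C[b]^2_{I(Cd)} .
\]
If a good cell contains an $a$-point, then $n(a,W)\ge c$, so that
$a\le C[b]_{I(Cd)}$. Summing over such $a$ gives the first term of \eqref{c2}.

A point belongs to at most $Ca^{-1/3}|\log a|$ of the regions $\cR(a,W)$. For the
cells that meet $Q$, these regions lie in $Q(3a^{-1/3}d)$. So the number of bad
cells is at most $Ca^{-4/3}|\log a|\,\nu(Q(3a^{-1/3}d))$. Each contributes at most
$a^2$ to $\mathsf N(Q)$. This gives the second term, and the last assertion.
\end{proof}

We can now improve (B). The measure $\md$ is finite, since no shock of strength
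$a_0$ or more starts on the boundary. Let $|\cdot|$ denote total mass. Then
$|\nu|\le C\eps+|\md|$. Lemma \ref{cubic}, with a box containing all the fronts,
gives
\[
|\mc|+|\md|\le C\eps^{27/20}+C\kappa^{1/2}(\eps+|\md|)+C\kappa^2\eps+o(1).
\]
Hence, for small $\delta$,
\begin{equation}\label{global}
|\mc|+|\md|+\sum_W\sum_aa^3n(a,W)\le C\eps^{6/5},\qquad|\nu|\le C\eps .
\end{equation}
By the last assertion of Lemma \ref{cubic} and by Lemma \ref{first}, all fronts
have size at most $C\eps^{9/20}$, which is much smaller than $\kappa$. All states
are within $C\eps$ of $\{0\}\times2\II$. So the next Riemann problem is solvable,
and (B) still holds after it. By Lemma \ref{first}(d), the approximate solution is
defined for all $t>0$.

\section{The Subsonic Flow}

\subsection{Reformulation}
Functions $b$ and $f$ on $(0,\infty)$, with $b\in\II$ and $|f|\le r_0$, determine
a candidate for the sheet. By \eqref{dz} it is
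\begin{equation}\label{Z}
Z(t)=\int_0^t\frac{e^{i(b-f)}}{q^+(b)}\,\dd t'\quad(t>0),\qquad Z(t)=t\quad(t\le0),
\end{equation}
where $q^+(b)$ is the speed of the upper gas when $P=b$. The map
$(t,\psi)\mapsto Z(t)+i\psi$ is bi-Lipschitz from $\HH=\{\psi<0\}$ onto the region
below this curve. In $\HH$, $\psi$ is merely a vertical coordinate.

Let $\tau=\log(q/\underline q^-)$. With derivatives along and normal to the flow,
\eqref{pot} reads
\[
(1-M^2)\p_\parallel\tau+\p_\perp\theta=0,\qquad\p_\parallel\theta=\p_\perp\tau .
\]
For $\tau\le\tau_0$, these equations confine the differential of $(\tau,-\theta)$
to a plane of matrices on which $\det\ge c|\cdot|^2$. Introduce the unknowns
\[
r=\Pi(\tau)-\theta,\qquad\sigma=\tau-\Pi^{-1}(r).
\]
For $|r|\le r_0$, the map $(\tau,-\theta)\mapsto(\sigma,r)$ is a composition of two
shears with bounded derivatives. So the differential of $(\sigma,r)$ with respect
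to $(t,\psi)$ lies in a plane of the same kind. The system becomes
\begin{equation}\label{ell}
(-\sigma_\psi,\sigma_t)=A\nabla r,\qquad A=\mathcal A(\Pi(\tau),r,Z'(t)).
\end{equation}
The matrix $\mathcal A$ is bounded, uniformly positive definite, and continuous in
its arguments for $(\Pi,r)\in\II\times[-r_0,r_0]$. It need not be symmetric.

The advantage of these unknowns is that the boundary conditions are linear. On the
plate, $\theta=0$ means $\sigma=0$. On the sheet, the continuity of $p$ and
$\theta$ implies $r=f$.

\subsection{The Linear Problem}
Let $A$ be measurable, with the same bounds as $\mathcal A$. Let $f$ be Lipschitz,
with compact support in $(0,\infty)$, $|f|\le r_0$ and $\|f\|\le1$. By the
Lax--Milgram theorem, there is a unique $w=\sigma+ir$ with $\nabla w\in L^2(\HH)$
that solves the first equation in \eqref{ell}, with $r=f$ on the positive axis and
$\sigma=0$ on the negative axis. Here $r$ solves $\mathrm{div}(A\nabla r)=0$ with
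the natural condition on the negative axis, and $\sigma$ is its conjugate. Set
\[
\hat\Pi=\Pi\big(\min\{\sigma+\Pi^{-1}(r),\tau_0\}\big),
\]
and let $b$ be the trace of $\hat\Pi$ on the positive axis.

The map $w$ is quasiregular, with distortion at most $C$. By the Stoilow
factorization \cite[\S5.5]{AIM}, $w=\mathfrak h\circ\chi$. Here $\mathfrak h$ is
holomorphic, and $\chi$ is a quasiconformal map of $\HH$ onto the quadrant
$\{\mathrm{Re}\,\zeta>0>\mathrm{Im}\,\zeta\}$ that fixes $0,1,\infty$. By
reflection, $\chi$ is quasisymmetric on $\overline\HH$ \cite[Ch.~3]{AIM}. That is,
for some fixed $\vartheta\in(0,1]$,
\begin{equation}\label{qs}
\frac{|\chi(X)-\chi(X')|}{|\chi(X)-\chi(X'')|}\le C\max\{m^\vartheta,m^{1/\vartheta}\},
\qquad m=\frac{|X-X'|}{|X-X''|}.
\end{equation}
Reflect $\mathfrak h$ across the imaginary axis, where its real part vanishes. Then
$\mathrm{Im}\,\mathfrak h$ is the Poisson integral of the even extension $\tilde f$
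of $f\circ\chi^{-1}$. In particular $|r|\le\sup|f|$, and
\begin{equation}\label{rep}
\mathfrak h(\zeta)=\frac1\pi\int_0^\infty\big(\log(\chi(t)-\zeta)-\log(\chi(t)+\zeta)\big)\,\dd f(t).
\end{equation}

\begin{lemma}\label{sub}
The following hold for all $t_0>0$ and $k\ge1$.
\begin{itemize}
\item[(a)] $\int_\HH e^{-|\sigma|}|\nabla w|^2+\int_\HH|\nabla\hat\Pi|^2+[b]^2\le C\|f\|$.
\item[(b)] $\sum_{j=1}^k[b]^2_{I_j}\le C\|f\|+C\Sigma_k(|\dd f|)$.
\item[(c)] Let $\dd f=\mu^+-\mu^-$ with $\mu^\pm\ge0$. For $d_{k+1}\le d\le d_k$,
\[
\sigma(t_0,-d)\le C\Sigma_k(\mu^-)-c\,\Sigma_k(\mu^+)+C(|\mu^+|+|\mu^-|).
\]
At the points with $|\psi|\ge t/2$ we have $|\sigma|\le C\|f\|$.
\end{itemize}
\end{lemma}

\begin{proof}
1. Let $\zeta_0>0$, and let $B$ be the lower half-disc of radius $R$ about
$\zeta_0$. Take a cutoff $\varphi$ that equals $1$ on $B$, is supported in the
doubled disc, and has $|\nabla\varphi|\le C/R$. In the $\zeta$-plane,
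\[
e^{-|\sigma|}|\mathfrak h'|^2\,\dd\mathrm{Area}=\dd\mathcal E(\sigma)\wedge\dd r,
\qquad\mathcal E(\sigma)=\int_0^\sigma e^{-|\sigma'|}\dd\sigma',\qquad|\mathcal E|\le1 .
\]
Apply Stokes' theorem on $\{\mathrm{Im}\,\zeta<-\eta\}$ and let $\eta\to0$. Using
$|\mathfrak h'(\zeta)|\le\int|\zeta-x|^{-1}|\dd\tilde f|(x)$, we obtain
\begin{equation}\label{area}
\int_Be^{-|\sigma|}|\mathfrak h'|^2\le\int\varphi\,|\dd\tilde f|+\int|\nabla\varphi||\mathfrak h'|
\le C\int_0^\infty\frac{R\,|\dd f|(t)}{R+|\chi(t)-\zeta_0|}.
\end{equation}
Since $|\nabla w|^2\le C\det\nabla w$, the left side controls the integral of
$e^{-|\sigma|}|\nabla w|^2$ over $\chi^{-1}(B)$. Moreover
$|\nabla\hat\Pi|\le Ce^{-|\sigma|}|\nabla w|$. Letting $R\to\infty$ bounds the first
two terms in (a).

2. By the trace theorem, the trace $\tilde b$ of $\hat\Pi$ on the whole axis
satisfies $[\tilde b]^2\le C\|f\|$. On the negative axis $\tilde b=r$. By the
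Poisson formula and \eqref{qs},
\[
|r(-t,0)|\le C\sum_{l\in\mathbb Z}2^{-\vartheta|l-\log_2t|}\sup_{[2^l,2^{l+1}]}|f| .
\]
Hence $\int_{-\infty}^0\tilde b^2\,\dd t/|t|\le C\|f\|^2$. Comparing $\tilde b(t)$
with its values on $[-2t,-t]$, we get $\int_0^\infty b^2\,\dd t/t\le C\|f\|$. This
proves (a).

3. The trace theorem bounds $[b]^2_{I_j}$ by the Dirichlet integral of $\hat\Pi$
over $I_j\times(-d_j,0)$. By \eqref{area} and \eqref{qs},
\[
[b]^2_{I_j}\le C\int\min\Big\{1,\Big(\frac{d_j}{|t-t_0|}\Big)^\vartheta\Big\}\,|\dd f|(t).
\]
The sum of these kernels over $j\le k$ is at most $C+N_k(t)$, where
$N_k=\sum_{j=1}^k1_{I_j}$. This proves (b).

4. By \eqref{rep}, $\sigma(X)=-\frac1\pi\int\mathcal G(X,t)\,\dd f(t)$, where
\[
\mathcal G(X,t)=\log\frac{|\chi(t)+\chi(X)|}{|\chi(t)-\chi(X)|}
=\log^+\frac{|\chi(X)|}{|\chi(t)-\chi(X)|}+O(1).
\]
For $X=(t_0,-d)$, \eqref{qs} gives $cN_k(t)-C\le\mathcal G(X,t)\le CN_k(t)+C$. If
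$X$ lies outside the sector $\{|\psi|<t/2\}$, then $\mathcal G$ is bounded. This
proves (c).
\end{proof}

\section{Convergence and Existence of Weak Entropy Solutions}

\subsection{Convergence of the Front Tracking Approximations}
We prove Proposition \ref{hyp}(a)--(c).

\smallskip
1. \emph{Local smallness of the variation.} Fix $h_0>0$. By Lemma \ref{spread2},
on vertical segments of length $C\eps h_0$ above the height $h_0/2$, the
rarefaction strength is at most $C\eps$. So $s$ is nonincreasing in $\psi$ on such
a segment, up to $C\eps$.

Suppose that, at time $t$, $s$ drops by $D\ge C_2\kappa$ across an interval of
length $\ell_0\le\eps h_0$ in $[h_0,\infty)$, where $C_2$ is large. Recall that $s$
is constant up to $C\eps$ along backward 2-characteristics, and that its jumps are
at most $\kappa$. So at time $t+\eps h_0$ there are two nearby points where, in
upward order, $s$ has completed one third and two thirds of this drop, up to
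$\kappa$. By the monotonicity just noted, their backward 2-characteristics both
pass through the interval. They separate backward in time at a rate at least $cD$.
Hence $\ell_0\ge cD\eps h_0$.

For $\ell_0=c\kappa\eps h_0$ with $c$ small, the variation of $U(t,\cdot)$ on such
intervals is therefore at most $C\kappa$. The 2-fronts below the height $h_0$ were
born during the last $Ch_0$ units of time. So the variation on $[0,h_0]$ is at most
$C\eps+C\,\mathrm{Lip}(b)(h_0+\sqrt\delta)$, which is below $C\kappa$ for small
$h_0$.

\smallskip
2. \emph{Convergence and continuity.} We use the following known result. Near each
state of $\cK$, for data whose variation is below a threshold depending only on
$\cK$, the Cauchy problem \cite{Br} and the boundary problem with $P=b$
\cite{AC,DM} have solution operators that are Lipschitz in $L^1$ with respect to
the initial and boundary data. These operators have finite speed of propagation and
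agree with the Riemann solvers. By the error formula in \cite[Ch.~2]{Br}, a front
tracking approximation whose data on a trapezoid of determinacy have small
variation differs there by $o(1)$, in $L^1$, from the trajectory with the same
data.

By Step 1, the quadrant is covered by such trapezoids, of a size depending only on
$\eps$ and $\mathrm{Lip}(b)$. Induction over the time steps shows that the
approximations converge in $L^1_{\rm loc}$ to an entropy solution. The limit depends
continuously on $b$ when $\mathrm{Lip}(b)$ is bounded. Since
$\int|r(t,h)-f^\delta(t)|\,\dd t\le C\eps h$, the boundary values converge and
depend continuously on $b$ too. This proves (b) and (c).

\smallskip
3. \emph{Proof of {\rm(a)}.} By Lemmas \ref{first} and \ref{convex}, only the bound
on $\int|f|\,\dd t/t$ remains. A backward 1-characteristic from $(t,0)$ stays at a
distance comparable to $t$ from the origin, and ends on the initial line. Along it,
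$r$ changes by at most $C$ times the cubic mass that it crosses, plus $C\mc$ at the
vertices. By Lemma \ref{count}, that cubic mass is at most
$C\sum a^3n(a,W)+o(1)$, summed over the cells that it meets. Each cell, and each
point, is involved for boundedly many dyadic ranges of $t$. So \eqref{global} gives
$\sum_l\sup_{[2^l,2^{l+1}]}|f|\le C\eps$, and (a) follows.

\subsection{Incoming Rarefactions near a Boundary Point}
We prove Proposition \ref{hyp}(d). Take $T=2t_0$, and write $Q_j=Q(d_j)$. Set
\[
e_0=\eps+[b]^2,\qquad e_j=\nu(Q_j)+[b]^2_{I_j}+\iota(Q_{j-1}\setminus Q_j)\quad(j\ge1),
\]
and $m_j=\max_{0\le i\le j}2^{-(j-i)/20}e_i$. Then $m_j\le C\eps^{9/10}$. For all
$K\ge1$,
\begin{equation}\label{env}
\nu(Q(Kd_j))+[b]^2_{I(Kd_j)}+\iota(Q(Kd_j)\setminus Q_j)\le CK^{1/20}m_j .
\end{equation}
We pass to a sequence $\delta\to0$ along which all the $e_j$ converge.

\smallskip
1. Let $m=K^{1/20}m_j\le1$, and apply Lemma \ref{cubic} to $Q(Kd_j)$. By
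\eqref{env}, each $a$ in $\sum^*$ satisfies $a\le Ca^{-1/60}m$. So
$\mathsf N\le Cm^{5/4}$, and the 2-shocks in this box satisfy $\beta^2\le Cm+o(1)$.
In the integral with respect to $\iota$, we use the last bound with $K=1$ on $Q_j$,
and \eqref{env} on the rest. We obtain
\begin{equation}\label{loc}
(\mc+\md)(Q(Kd_j))\le C(K^{1/20}m_j)^{5/4}+C\eps m_j+o(1).
\end{equation}

For $j\ge1$ take $K=\min\{m_j^{-2},2^{j-1}\}$. Then $Q(Kd_j)$ does not meet the
initial line, and $(K^{1/20}m_j)^{5/4}\le m_j^{9/8}\le C\eps^{1/10}m_j$. Put
\[
R_j=\eps^{1/10}m_j+\min\{\eps,2^{-j/2}\}.
\]
By Lemma \ref{spread1}, \eqref{loc} and Lemma \ref{first}(a), any fixed number of
disjoint arcs of a section in $Q_j$ carry a net rarefaction at most $CR_j+o(1)$.

On the boundary, the net rarefaction on an interval is the decrease of $f^\delta$,
up to $o(1)$. In the limit, therefore,
\begin{equation}\label{Rj}
\dd f^-(I_{j+1})\le CR_j,\qquad(\mc+\md)(Q_j)\le CR_j .
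\end{equation}

\smallskip
2. Next we estimate $\mc'(Q_j)$. Let a 1-shock $\alpha$ pass through a point
$X\in Q_j$. Choose times $t'\in(t_0-2d_j,t_0-d_j)$ and
$t''\in(t_0+Cd_j,t_0+2Cd_j)$, independent of $X$ and $\delta$, at which
$f^\delta\to f$. Go vertically from $(t',0)$ to the height of $X$, and then
horizontally through $X$ until the backward 1-characteristic from $(t'',0)$ is met.

This path is a section for the first family. It lies in $Q_{j-j_0}$ for a fixed
$j_0$, and we assume that $j>j_0$. The sum of the 1-strengths that cross it is
$f^\delta(t'')-f^\delta(t')$, up to $C\mc(Q_{j-j_0})+o(1)$. Apply Step 1 to the two
arcs before and after $X$. This gives
\[
\alpha\le|\dd f|(I_{j-j_0})+CR_{j-j_0}+o(1).
\]
Since $\sum|\alpha\alpha'|\le C\eps^2$, we find in the limit that
\[
\mc'(Q_j)\le C\eps^2\big(|\dd f|(I_{j-j_0})+R_{j-j_0}\big).
\]

\smallskip
3. We have $\sum_{j\le k}m_j\le C\sum_{j\le k}e_j$, and $e_j\le Ce_0$ for
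$j\le j_0$. The sets $Q_{j-1}\setminus Q_j$ are disjoint, and
$\sum_j\min\{\eps,2^{-j/2}\}\le C\eps|\log\eps|$. So Steps 1 and 2 give
\[
\sum_{j\le k}m_j\le C\eps^{1/10}\sum_{j\le k}m_j
+C\Big(\eps|\log\eps|+[b]^2+\sum_{j=1}^k[b]^2_{I_j}+\Sigma_k(|\dd f|)\Big).
\]
We absorb the first term on the right, and insert the result in the sum of the
first inequalities in \eqref{Rj}. This proves (d), and completes the proof of
Proposition \ref{hyp}.\qed

\subsection{Approximate Transonic Solutions}
Let $\varphi_n$ be a cutoff with values in $[0,1]$ that equals $1$ on $[1/n,n]$, is
supported in $[1/(2n),2n]$, and has $|t\varphi_n'|\le C$. Let $S_nf(t)$ be a smooth
average of $(\varphi_nf)(te^y)$ over $|y|\le1/n$. By dilation invariance and the
bound $\int b^2\,\dd t/t\le[b]^2$,
\[
\|S_nf\|\le C\|f\|,\qquad[S_nb]\le C[b].
\]
Also, $S_n$ does not increase the supremum norm, and preserves the range $\II$.

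Let $\mathcal X$ be the set of triples $(b,f,V)$ such that $b:(0,\infty)\to\II$,
$\|f\|\le C_0\eps$, and $V:\HH\to\II\times[-r_0,r_0]$. It is convex, and closed in
$L^1_{\rm loc}$. Given such a triple, define $Z$ by \eqref{Z}. Solve the linear
problem of \S4.2 with $A=\mathcal A(V,Z')$ and boundary data $S_nf$. Let $b'$ be
the trace of $\hat\Pi$, and set
\[
V'=(\hat\Pi,r),\qquad f'=\mathcal H(S_nb').
\]
By Lemma \ref{sub}(a), $[S_nb']^2\le C\eps\le\eps^{9/10}$. So $S_nb'$ is admissible,
and $(b',f',V')\in\mathcal X$.

This map is continuous. Indeed, if the triples converge, then the coefficients
converge locally in measure and the data $S_nf$ converge in $C^1$. So $\nabla w$
converges in $L^2$, and Proposition \ref{hyp}(c) applies. The image is precompact,
since $b'$, $f'$ and $V'$ are locally bounded in $H^{1/2}$, $BV$ and $H^1$. By the
Schauder theorem there is a fixed point $(b_n,f_n,V_n)$. Let $w_n=\sigma_n+ir_n$ and
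$U_n$ be the corresponding subsonic and supersonic solutions.

We now show that the truncation at $\tau_0$ disappears in the limit. Fix $t_0$ and
$k$, and let $n$ be large. On $I_j$, for $j\le k$, the operator $S_n$ is an average
of dilations that map $I_j$ into $I_{j-1}$. A shift of the index $j$ changes
$\Sigma_k$ by at most the total mass of the measure. So Lemma \ref{sub}(a) and (b)
give
\[
[S_nb_n]^2+\sum_{j=1}^k[S_nb_n]^2_{I_j}\le C\eps+C\Sigma_k(|\dd f_n|).
\]
Insert this in Proposition \ref{hyp}(d), and absorb the term with $\dd f_n^-$:
\[
\Sigma_k(\dd f_n^-)\le C\eps|\log\eps|+C\eps^{1/10}\,\Sigma_k(\dd f_n^+).
\]
Apply Lemma \ref{sub}(c) to $S_nf_n$, taking for $\mu^\pm$ the averaged measures
$\dd f_n^\pm$ on $I_1$. For small $\eps$ we obtain
\begin{equation}\label{key}
\sigma_n(t_0,-d)\le C\eps|\log\eps|-c\,\Sigma_k(\dd f_n^+),\qquad d_{k+1}\le d\le d_k .
\end{equation}
Together with the last assertion of Lemma \ref{sub}(c), this shows that
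\begin{equation}\label{upper}
\limsup_{n\to\infty}\sigma_n\le C\eps|\log\eps|\qquad\text{everywhere in }\HH .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}
Pass to a subsequence along which $b_n\to b$ and $f_n\to f$ almost everywhere. Then
$S_nb_n\to b$ and $S_nf_n\to f$ in $L^1_{\rm loc}$, and
$[b]^2+\|f\|\le C\eps$. Let $Z$ be the curve \eqref{Z}. It is a Lipschitz graph
$y=g(x)$, and $\int|g'|^2\,\dd x/x\le C\eps$. In particular $g(x)/x\to0$ as
$x\to\infty$.

\smallskip
1. \emph{The supersonic flow.} By Proposition \ref{hyp}(b), we may assume that
$U_n\to U$ in $L^1_{\rm loc}$. The limit is locally a semigroup trajectory in
$\{\psi>0\}$. So it is a weak solution, locally of bounded variation, whose shocks
satisfy the Lax conditions \cite{Br}. These conditions say that the pressure
increases across the shocks.

The estimates of Proposition \ref{hyp}(a) pass to the limit. Hence
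$r(\cdot,h)\to f$ as $h\to0$. Apply \eqref{layer} on the intervals of a partition of
$[0,R]$, with $\bar b$ the mean of $b$ on each. Letting first $h$ and then the mesh
tend to zero, we see that $P(\cdot,h)\to b$ in $L^2_{\rm loc}$.

Join $U$ to the solution in the wedge of \S2.1, and integrate \eqref{dz}. Since
$|\theta|\le\frac13$, we have $\p_\phi x\ge c$, so $(x,\psi)$ are bi-Lipschitz
coordinates. At fixed $x$, $\p_\psi y=1/(\rho u)\ge c$. So \eqref{dz} defines a
bi-Lipschitz map onto $\Omega^+$, whose boundary values on $\{\psi=0\}$ are $Z$. This
gives a supersonic solution in $\Omega^+$ that is tangent to $\Gamma$ and satisfies
(i).

\smallskip
2. \emph{The subsonic flow.} The normalized maps $\chi_n$ form a compact family, so
we may assume that $\chi_n\to\chi$. By Helly's theorem, the boundary data of the
Poisson integrals converge outside a countable set. Hence $w_n$ converges locally
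uniformly in $\HH$ to $w=\mathfrak h\circ\chi$, where $\mathfrak h$ is given by
\eqref{rep}. By Lemma \ref{sub}(a), the convergence is also weak in
$H^1_{\rm loc}$.

By \eqref{upper},
\[
\tau:=\sigma+\Pi^{-1}(r)\le C\eps|\log\eps|<\tau_0 .
\]
So $V_n\to(\Pi(\tau),r)$, and $w$ solves the nonlinear system \eqref{ell}. Thus
$q=\underline q^-e^\tau$ and $\theta=\Pi(\tau)-r$ define a continuous $H^1_{\rm loc}$
solution of \eqref{pot} in $\Omega^-$. It is uniformly subsonic, hence smooth, and
satisfies (ii). Moreover
$|\nabla\bu|\le Ce^\sigma|\nabla w|\le Ce^{-|\sigma|/2}|\nabla w|$. So
$\int_{\Omega^-}|\nabla\bu|^2\le C\eps$, by Lemma \ref{sub}(a) and lower
semicontinuity.

\smallskip
3. \emph{The boundary conditions.} The functions $\hat\Pi_n$ are locally bounded in
$H^1$ up to the boundary. So $\Pi(\tau)$ has the trace $b$ on the sheet. By the
Poisson formula, $r$ tends to $f$ at each point of continuity of $f$. Therefore the
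lower flow has the same pressure as the upper flow on $\Gamma$, and the same
direction $b-f$.

On the plate, $\sigma=0$. This gives $v=0$ and $|\bu-\ubu^-|\le C\eps$ there. Since
$\int\dd f=0$, dominated convergence in \eqref{rep} shows that $w\to0$ at infinity
outside any sector around the positive axis. This is the last condition in
\eqref{prob}.

\smallskip
4. It remains to bound the last term in (iii). In $\Omega^-$ we use the Poincar\'e
inequality and the bound on the plate. In $\Omega^+$ we use $|r|\le C\eps$ and
\[
\int_0^RP(t,h)^2\,\dd t\le C\int_0^Rb^2\,\dd t+C\eps h\le C\eps(R+h).
\]
This completes the proof.\qed

\section{Behavior of the Solution at an Incident Shock}

We now prove Theorem \ref{thm2}.

\smallskip
1. The positive variation is lower semicontinuous on open intervals. So \eqref{key}
gives
\[
\sigma(t_0,-d)\le C\eps|\log\eps|-c\,\Sigma_k(\dd f^+),\qquad d_{k+1}\le d\le d_k .
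\]
Suppose that $f$ jumps upward at $t_*$. As $(t_0,d)\to(t_*,0)$, the number of
intervals $I_j$, $j\le k$, that contain $t_*$ tends to infinity. Hence
$\sigma\to-\infty$, that is, $q\to0$ and $p\to p_s$. It follows that
$b(t)\to\Theta$ as $t\to t_*$. The inclination $b-f$ of the sheet has the one-sided
limits $\Theta-f(t_*-)>\Theta-f(t_*+)$. This proves (i).

\smallskip
2. Let $Y$ be a large constant, $N'$ a large integer, and $\alpha=c\eps/N'$. On
$\{x=0\}$ take $s=0$. Take $r=\alpha$ on the intervals $(Y^{2k},Y^{2k+1})$ for
$1\le k\le N'$, and $r=0$ elsewhere. For small $c$ the data have norm at most
$\eps$. In the wedge of \S2.1 the solution consists of separate Riemann fans. So the
1-waves of $U_0$ are shocks of strength comparable to $\alpha$ at heights comparable
to $Y^{2k}$, and rarefactions at heights comparable to $Y^{2k+1}$. We choose
approximations $U_0^\delta$ that retain these shocks.

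Along a path of the first family, $t+\psi$ changes by a bounded factor. So the paths
that land in the windows $[Y^{2k-1/2},Y^{2k+1/2}]$ lie in disjoint regions. Each of
these regions contains only one initial 1-wave of $U_0$, namely the $k$-th shock. By
\eqref{global}, in at least half of the regions the interactions create 1-strength
at most $C\eps^{6/5}/N'\le C\eps^{1/5}\alpha$.

In each corresponding window, $f^\delta$ is then the sum of a single upward step of
height at least $c\alpha$, at a time comparable to $Y^{2k}$, and a function of
variation at most $C\eps^{1/5}\alpha+o(1)$. For each fixed number of windows, this
structure passes to the limits $\delta\to0$ and $n\to\infty$ along a subsequence. So
$f$ has at least $N'/2$ upward jumps.

At each of these, $b\to\Theta$ by (i). Any two of them are separated by a dyadic
interval, on which the mean of $b^2$ is at most $C\eps$. So $b\le\Theta/2$ on a set
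of positive measure between them. The pressure on $\Gamma$ thus has variation at
least $cN'$. Taking $N'$ large proves (ii).

\smallskip
3. If \eqref{cond} fails, then $p_*\le p_s$. By hypothesis, the pressure on $\Gamma$
lies in a compact subset of $(0,p_*)$. So the trace $\bu^-$ of the lower velocity
satisfies $|\bu^-|\ge q_1$ for some $q_1>0$. On $\Gamma$,
\[
r=P\big(p(|\bu^-|)\big)-\arctan(v^-/u^-),
\]
and this is a Lipschitz function of $\bu^-$ on the range of the trace. By Definition
\ref{def}, $\bu^-\in H^{1/2}_{\rm loc}(\Gamma)$. Hence
$r\in H^{1/2}_{\rm loc}(\Gamma)$, and such a function has no jump. This proves
(iii).\qed

\end{document}
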